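\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{graphicx}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\EPA}{\mathrm{E\text{-}PA}^{\omega}}
\newcommand{\EPRA}{\mathrm{E\text{-}PRA}^{\omega}}
\newcommand{\QFAC}{\mathrm{QF\text{-}AC}^{0,0}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\lto}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\Par}{\mathbin{\rotatebox[origin=c]{180}{\&}}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\Sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Prv}[1]{\lVert #1 \rVert}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\newcommand{\leW}{\leq_{\mathrm{W}}^{T}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sol}{sol}

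\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Characterizations of compositional Weihrauch reducibility]{Linear and intuitionistic characterizations of compositional Weihrauch reducibility in systems containing $\RCA_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Uftring's linear arithmetic derives a problem from a combination of problems formed with $1$, $\otimes$, $\with$, $\oplus$, and $!$, for base theories as weak as $\RCA_0$ and in all finite types. On Baire space, tensor products and exponentials describe provable Weihrauch reductions to compositional products. We also treat the affine calculus and prove a corrected form of Kuyper's characterization for intuitionistic logic with disjunction.
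\end{abstract}

\maketitle

\section{Introduction}

A statement $\forall x(A(x)\to\exists y B(x,y))$ can be read as a \emph{problem} $P$: we receive an \emph{instance} $x$ and have to produce a \emph{solution} $y$. Another problem $Q$ is \emph{Weihrauch reducible} to $P$ if a single program solves all instances of $Q$ while calling an oracle for $P$ exactly once.

Arguments from practice often need several calls, with later questions depending on earlier answers. If $P_1,\dots,P_n$ are called in this order, then $Q$ reduces to the \emph{compositional product} $P_n\star\dots\star P_1$. We write $P^{[n]}$ if all factors are $P$. A call to the \emph{coproduct} $P_0\sqcup P_1$ lets the program choose between two oracles. So if $I$ is a trivial problem, a reduction to $(P\sqcup I)^{[n]}$ may decide to call $P$ fewer than $n$ times. For background, see \cite{BGP}. Our aim is to match these reductions with the provability of implications.

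\subsection*{Earlier characterizations}

Kuyper \cite{Kuyper} stated two such results for reductions that are verified in $\RCA_0$. One relates reductions to some $P^{[n]}$ with the intuitionistic system $\EL_0+\MP$. The other relates reductions to $P$ with an affine fragment of that system. Uftring \cite[Section~6]{Uftring} refuted both. He reports an amended version of the first result, proposed by Kuyper, but shows that it cannot hold once the rules for disjunction are present. He leaves open how to repair this.

The main theorem of the same article \cite[Theorem~5.10]{Uftring} is the closest predecessor of our work. It introduces a linear arithmetic with a predicate $\ell$ and shows, for problems on Baire space, that
\begin{equation*}
\forall^{\ell}x(A(x)\lto\exists^{\ell}y B(x,y))\lto\forall^{\ell}u(C(u)\lto\exists^{\ell}v D(u,v))
\end{equation*}
is derivable if and only if the base theory verifies a Weihrauch reduction. The base theory has to contain $\EPA+\QFAC$, and thus full induction. There is only one hypothesis, so compositions are not covered. The affine calculus is treated only after a parameter $\epsilon$ has been inserted into the formula \cite[Theorem~4.7]{Uftring}.

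\subsection*{Using linear connectives to count oracle calls}

We remove these restrictions. Let $\Lin(T)$ be Uftring's calculus over a base theory $T$, which may now be a conservative extension of $\RCA_0$. Let $\Lin^d(T)$ be its extension by case distinctions on numbers that satisfy $\ell$. Our main result (Theorem~\ref{thm:main}) characterizes the derivability of $E\lto Q$ in these two calculi and in their affine versions. Here $E$ is any combination of problems under $1$, $\otimes$, $\with$, $\oplus$, and $!$, and the problems may have arbitrary finite types. On Baire space, it yields the following equivalences (Theorems~\ref{thm:linear} and~\ref{thm:decision}).

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
The calculus & derives $Q$ from & if and only if $T$ verifies a reduction to\\
\hline
$\Lin(T)$ & $P$ & $P$\\
$\Lin(T)$ & $P_1\otimes\dots\otimes P_n$ & $P_{\pi(n)}\star\dots\star P_{\pi(1)}$ for some permutation $\pi$\\
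$\Lin(T)$ & $!P$ & $P^{[n]}$ for some $n$\\
$\Lin^d(T)$ & $P\otimes\dots\otimes P$ ($n$ times) & $P^{[n]}$\\
$\Lin^d(T)$ & $P_0\with P_1$ & $P_0\sqcup P_1$\\
$\Lin^d(T)$ & $!P$ & $(P\sqcup I)^{[n]}$ for some $n$
\end{tabular}
\end{center}

For $T\supseteq\EPA+\QFAC$, the first row is Uftring's theorem. The first and third rows give the two characterizations over $\RCA_0$ that Kuyper was aiming at, within one calculus. The second row shows that $\otimes$ expresses sequential use, although it is commonly compared with the parallel product \cite[Section~9.1]{BGP}. Theorem~\ref{thm:affine} determines exactly when the affine calculus derives $P\lto Q$ without the parameter $\epsilon$.

\subsection*{Using phase semantics to extract the programs}

The proof in \cite{Uftring} combines two Dialectica interpretations with a phase space that has two elements. We use a single, much larger phase space. Its elements record assumptions, available data, and unused oracles, and an element is an antiphase if it admits a provably correct reduction strategy. Soundness then produces the reduction directly. The general idea of defining antiphases by a syntactic or computational property is due to Lafont \cite{Lafont96} and Okada \cite{Okada}.

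\subsection*{Returning to intuitionistic logic}

A Heyting-valued variant of the model settles the intuitionistic question (Theorem~\ref{thm:intuitionistic}). Without disjunction, Kuyper's amended statement is correct. With disjunction, $\EL_0+\MP$ proves the implication from $P$ to $Q$ if and only if $\RCA_0+P$ verifies a reduction to some $(P\sqcup I)^{[n]}$. The construction is in the style of the syntactic forcing models of Coquand and Hofmann \cite{CH}.

As in \cite{Uftring}, our linear calculi have no induction for formulas that contain $\ell$. We make no claims about such extensions, or about hypotheses with nested implications between problems.

\subsection*{Further literature}

Hirst and Mummert \cite{HM} and Fujiwara \cite{Fujiwara} relate Weihrauch reductions given by terms to intuitionistic derivations of a restricted shape, for restricted classes of formulas. Dzhafarov, Hirschfeldt, and Reitzes \cite{DHR} study reduction games over formal systems, including strategies with boundedly many moves. They point out the connection with Kuyper's article and leave its development to later work.

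\section{Linear Arithmetic over a Base Theory}

We use the finite-type notation of \cite{Kohlenbach08}. The system $\EPRA$ is the fragment of $\EPA$ with quantifier-free induction and only the recursor of type $0$.

\begin{definition}[Base theories]
Let $T_0:=\EPRA+\QFAC$. A \emph{base theory} is an extension of $T_0$ or of $\EPA+\QFAC$ by a set of sentences in the respective language.
\end{definition}

We identify $\RCA_0$ with its formulation using function variables. The theory $T_0$ proves $\Sigma^0_1$-induction and is conservative over $\RCA_0$ \cite[Proposition~3.1]{Kohlenbach05}. Hence $T_0+\Gamma$ is conservative over $\RCA_0+\Gamma$ for every set $\Gamma$ of second-order sentences. Throughout, $T$ is a base theory. We freely use that extensionally equal terms may be exchanged in formulas of $T$.

We work with Girard's classical linear logic with quantifiers \cite{Girard}, in two-sided notation. Its terms are those of $T$, and its atoms are $s=_0t$ and $\ell(t)$, where in the latter $t$ may have any type. The embedding $\varphi^\bullet$ of a formula of $T$ replaces $\lnot,\land,\lor,\to$ by $(\cdot)^\bot,\otimes,\Par,\lto$. We omit the bullet inside linear sequents. A linear formula is \emph{plain} if it contains neither $\ell$, $\with$, $\oplus$ nor the additive units.

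\begin{definition}[The calculi]
The calculus $\Lin(T)$ extends linear logic by
\begin{itemize}[leftmargin=5em]
\item[($T$)] $\vdash\varphi^\bullet$ for every axiom $\varphi$ of $T$,
\item[($!_2$)] $F\vdash{!F}$ for plain $F$,
\item[($\ell$)] $\vdash\ell(t)$ for closed $t$,
\item[($\ell$-app)] $\ell(s),\ell(t)\vdash\ell(st)$,
\item[($\ell$-con)] the rule of contraction for $\ell(t)$ on the left,
\item[($\ell$-AC)] $\forall a^0\exists b^0(\alpha ab=0)\vdash\exists Y^1\bigl(\forall a(\alpha a(Ya)=0)\otimes{!(\ell(\alpha)\lto\ell(Y))}\bigr)$.
\end{itemize}
The affine calculus $\Aff(T)$ also has unrestricted weakening. The calculi $\Lin^d(T)$ and $\Aff^d(T)$ arise by adding, for terms $t$ of type $0$,
\begin{itemize}[leftmargin=5em]
\item[(dec)] $\ell(t)\vdash(\ell(t)\otimes t=0)\oplus(\ell(t)\otimes t\neq0)$.
\end{itemize}
We let $\K$ stand for any of the four calculi, and call $\Lin(T)$ and $\Lin^d(T)$ \emph{linear}.
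\end{definition}

\begin{remark}
Apart from (dec), these axioms are from \cite[Definition~2.3]{Uftring}, where those for closed terms and application are adapted from \cite{BBS}. For $T=\EPA+\QFAC+\Gamma$, the calculus $\Lin(T)$ has the same theorems as Uftring's $\mathrm{E\text{-}LPA}^\omega_\ell+\Gamma^\bullet$, because the latter derives the embedding of $\QFAC$ \cite[Lemma~2.7]{Uftring}. The same holds for the affine versions.
\end{remark}

\begin{definition}[Problems and resources]
A \emph{problem} $P$ is a pair of formulas $A_P(x^\rho)$ and $B_P(x,y^\tau)$ of $T$ without further free variables. It is \emph{on Baire space} if $\rho=\tau=1$. We put
\begin{equation*}
\sol(P):\equiv\forall x(A_P(x)\to\exists y B_P(x,y)).
\end{equation*}
In a linear sequent, $P$ stands for $\forall^\ell x(A_P(x)\lto\exists^\ell y B_P(x,y))$, where
\begin{equation*}
\forall^\ell xF:\equiv\forall x(\ell(x)\lto F)\quad\text{and}\quad\exists^\ell xF:\equiv\exists x(\ell(x)\otimes F).
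\end{equation*}
A \emph{resource} is an expression built from problems and $1$ by $\otimes$, $\with$, $\oplus$, and $!$.
\end{definition}

The \emph{search problem} $S$ is given by
\begin{align*}
A_S(\alpha)&:\equiv\forall a\exists b(\alpha ab=0),\\
B_S(\alpha,Y)&:\equiv\forall a(\alpha a(Ya)=0\land\forall b<Ya\,(\alpha ab\neq0)).
\end{align*}
By $\QFAC$ and bounded minimization, $T$ proves $A_S(\alpha)\leftrightarrow\exists YB_S(\alpha,Y)$. It also proves that $Y$ is unique.

We write $\ell(\tup z)$ for the list $\ell(z_1),\dots,\ell(z_k)$.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}[label=\alph*)]
\item In $\K$, plain formulas can be weakened and contracted on both sides. If $T$ proves a sequent, then $\K$ proves its embedding.
\item If the variables of $t$ are among $\tup z$, then there is a term $t^*$ such that $T$ proves $t^*=t$ and $\K$ proves $\ell(\tup z)\vdash\ell(t^*)$.
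\item $\K$ proves $\vdash S$.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}[label=\alph*)]
\item Plain formulas are closed under negation, so ($!_2$) makes each plain $F$ equivalent to both $!F$ and $?F$. With the structural rules at hand, a classical derivation can be copied rule by rule.
\item Take $t^*:\equiv(\lambda\tup z.t)\tup z$ and use ($\ell$) and ($\ell$-app). Notice that each $\ell(z_i)$ is consumed, even if $z_i$ does not occur in $t$.
\item From $A_S(\alpha)$ and one copy of $\ell(\alpha)$, the axiom ($\ell$-AC) gives $Y$ with $\ell(Y)$ and $\forall a(\alpha a(Ya)=0)$. Bounded minimization provides a closed term $r$ for which this implies $B_S(\alpha,r\alpha Y)$. A second copy of $\ell(\alpha)$ gives $\ell(r\alpha Y)$. We merge the copies by ($\ell$-con).\qedhere
\end{enumerate}
\end{proof}

\section{Strategies and Their Derivations}

From now on, we fix a problem $Q$ with instance predicate $C(u)$ and solution predicate $D(u,v)$. The variable $u$ is reserved, and we put $G:\equiv\exists^\ell vD(u,v)$.

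A strategy is a finite program with oracle calls. We write it down as the classical formula stating that it succeeds. In the following, $\Delta$ is a finite multiset of resources and copies of a symbol $\ans$, each of which permits one answer.

\begin{definition}[Strategies]\label{def:strategy}
The \emph{strategies} of $\K$ are generated by the following rules. The terms $t$ must not contain $u$, and the variable $y$ differs from $u$ and does not occur in $t$.
\begin{itemize}[leftmargin=5.5em]
\item[(stop)] $0\neq0$ is a strategy for the empty multiset.
\item[(answer)] $D(u,t)$ is a strategy for $\ans$.
\item[(call)] If $\sigma$ is a strategy for $\Delta$, then $A_P(t)\land\forall y(B_P(t,y)\to\sigma)$ is one for $\Delta,P$.
\item[(search)] If $\sigma$ is a strategy for $\Delta$, then so is $A_S(t)\land\forall y(B_S(t,y)\to\sigma)$.
\item[(race)] If $\sigma_i$ is a strategy for $\Delta_i$ for $i=0,1$, then $\sigma_0\lor\sigma_1$ is one for $\Delta_0,\Delta_1$.
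\item[(both)] If $\sigma_i$ is a strategy for $\Delta,E_i$ for $i=0,1$, then $\sigma_0\land\sigma_1$ is one for $\Delta,E_0\oplus E_1$.
\item[(manage)] A strategy remains a strategy if its multiset is changed in one of these ways:
\begin{align*}
\Delta&\mapsto\Delta,1, & \Delta,E,F&\mapsto\Delta,E\otimes F, & \Delta,E_i&\mapsto\Delta,E_0\with E_1,\\
\Delta&\mapsto\Delta,{!E}, & \Delta,E&\mapsto\Delta,{!E}, & \Delta,{!E},{!E}&\mapsto\Delta,{!E}.
\end{align*}
\item[(test)] Only if $\K$ has (dec): if $\sigma_0$ and $\sigma_1$ are strategies for $\Delta$, then so is $(t=0\to\sigma_0)\land(t\neq0\to\sigma_1)$.
\item[(discard)] Only if $\K$ is affine: a strategy for $\Delta$ is also one for $\Delta,\Delta'$.
\end{itemize}
If $\K$ is linear, then (call), (search), and (test) may be used only if $\Delta$ contains $\ans$.

We regard a strategy as given together with its construction. Its \emph{inputs} are the variables that occur in the chosen terms $t$ and are not bound by an enclosing call or search.
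\end{definition}

\begin{remark}\label{rem:strategy}
Strategies for $\Delta$ are closed under the substitution of terms without $u$ for inputs. No rule removes a copy of $\ans$. Hence, if $\K$ is linear, a strategy for a multiset without $\ans$ is built by (stop), (race), (both), and (manage) alone, and it has no inputs.
\end{remark}

\begin{lemma}\label{lem:derive}
Let $\sigma$ be a strategy for a multiset that consists of resources $\Lambda$ and $g$ copies of $\ans$. Let $\tup z$ be a tuple of distinct variables, other than $u$, that includes the inputs of $\sigma$. If $\K$ is linear and $g=0$, assume that $\tup z$ is empty. Then $\K$ proves
\begin{equation*}
\ell(\tup z),\sigma,\Lambda\vdash G^g,
\end{equation*}
where $G^g$ is a list of $g$ copies of $G$.
\end{lemma}

\begin{proof}
We use induction on the construction of $\sigma$. The terms $t^*$ are those of Lemma~\ref{lem:basic}\,b), and classical reasoning is imported by Lemma~\ref{lem:basic}\,a).
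\begin{itemize}
\item (stop): The sequent $0\neq0\vdash{}$ is derivable. If $\tup z$ is not empty, then $\K$ is affine and we weaken.
\item (answer): We combine $\ell(\tup z)\vdash\ell(t^*)$ and $D(u,t)\vdash D(u,t^*)$ with the rules for $\otimes$ and $\exists$.
\item (call): Let $\sigma\equiv A_P(t)\land\forall y(B_P(t,y)\to\sigma')$ with $y$ not among $\tup z$, and let $\Lambda=\Lambda',P$. The induction hypothesis for the tuple $\tup z,y$ and a cut with $\sigma,B_P(t^*,y)\vdash\sigma'$ give
\begin{equation*}
\ell(\tup z),\sigma,\exists^\ell yB_P(t^*,y),\Lambda'\vdash G^g.
\end{equation*}
We introduce $\lto$ on the left twice, using $\sigma\vdash A_P(t^*)$ and $\ell(\tup z)\vdash\ell(t^*)$, and then $\forall$. Finally, we contract $\sigma$ and $\ell(\tup z)$.
\item (search): We argue as for (call) and cut with Lemma~\ref{lem:basic}\,c).
\item (race): The embedding of $\sigma_0\lor\sigma_1$ is $\sigma_0^\bullet\Par\sigma_1^\bullet$, so we apply the left rule for $\Par$ to the two induction hypotheses. In a linear calculus, a side without $\ans$ receives the empty tuple, which Remark~\ref{rem:strategy} allows. Every other side receives $\tup z$, and duplicates of $\ell(\tup z)$ are contracted.
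\item (both), (manage): These are the left rules for $\oplus$, $1$, $\otimes$, $\with$, and $!$. For (both), we first cut with $\sigma_0\land\sigma_1\vdash\sigma_i$.
\item (test): We apply the induction hypotheses to $\tup z,k$ for a new variable $k^0$ and substitute $t^*$ for $k$. This leads to
\begin{equation*}
\ell(\tup z),\sigma,\ell(t^*)\otimes t^*=0,\Lambda\vdash G^g
\end{equation*}
and to the same sequent with $t^*\neq0$. We introduce $\oplus$, cut with (dec) and $\ell(\tup z)\vdash\ell(t^*)$, and contract.
\item (discard): This is weakening.\qedhere
\end{itemize}
\end{proof}

\section{Phase Spaces and the Extraction of Strategies}

We first recall phase semantics. Let $M$ be a commutative monoid and $\Win\subseteq M$. For $X\subseteq M$, put $X^\bot:=\{m:mX\subseteq\Win\}$ and $\cl(X):=X^{\bot\bot}$. Sets of the form $\cl(X)$ are \emph{facts}, and we have $\cl(X)\cl(Y)\subseteq\cl(XY)$. We write $\cl(n)$ for $\cl(\{n\})$. Thus $m\in\cl(n)$ says that $kn\in\Win$ implies $km\in\Win$ for all $k$.

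Let $J$ be a submonoid with $j\in\cl(1)\cap\cl(jj)$ for all $j\in J$. An assignment of facts to atoms extends to all formulas by $\Sem{F^\bot}=\Sem F^\bot$ and
\begin{align*}
\Sem1&=\cl(1), & \Sem{F\otimes F'}&=\cl(\Sem F\Sem{F'}), & \Sem{!F}&=\cl(\Sem F\cap J),\\
\Sem\top&=M, & \Sem{F\oplus F'}&=\cl(\Sem F\cup\Sem{F'}), & \Sem{\exists xF}&=\cl\Bigl(\bigcup_t\Sem{F[t/x]}\Bigr),
\end{align*}
where $t$ ranges over all terms of the type of $x$, including open ones. It follows that $m\in\Sem{F\lto F'}$ if and only if $m\Sem F\subseteq\Sem{F'}$.

A sequent is \emph{valid} if each of its substitution instances $F_1,\dots,F_n\vdash F'_1,\dots,F'_k$ satisfies $\Sem{F_1}\cdots\Sem{F_n}\Sem{F'_1}^\bot\cdots\Sem{F'_k}^\bot\subseteq\Win$. By the soundness theorem for phase semantics, all rules of linear logic, including cut, preserve validity (cf.~\cite{Girard,Lafont97,Okada}).

\begin{definition}[Positions]
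A \emph{position} is a triple $(\Phi,Z,\Delta)$ of a finite set $\Phi$ of formulas of $T$, a finite set $Z$ of terms, and a multiset $\Delta$ as before. Positions form a monoid $M$ under union, union, and multiset sum. A position \emph{wins}, and belongs to $\Win$, if the following hold:
\begin{enumerate}[label=(\roman*)]
\item There are a strategy $\sigma$ for $\Delta$ and a substitution $\theta$ sending its inputs to members of $Z$ such that $T\vdash\bigwedge\Phi\to\sigma\theta$.
\item If $\K$ is linear and $Z\neq\emptyset$, then $\Delta$ contains $\ans$.
\end{enumerate}
We write $[\varphi]$, $\langle t\rangle$, $\underline E$, and $\underline\ans$ for the positions that consist of just one formula, term, resource, or copy of $\ans$. The submonoid $J$ consists of all $(\Phi,\emptyset,\Delta)$ in which every member of $\Delta$ begins with $!$. Atoms are interpreted by
\begin{equation*}
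\Sem{s=_0t}:=\cl([s=_0t])\quad\text{and}\quad\Sem{\ell(t)}:=\cl(\langle t\rangle).
\end{equation*}
\end{definition}

The conditions on $J$ follow from (manage). Condition (ii) reflects that a linear derivation cannot throw data away.

\begin{lemma}\label{lem:closure}
The following hold for all positions $m$, formulas $\varphi,\psi$, and terms of suitable types.
\begin{enumerate}[label=\alph*)]
\item We have $\cl([0=0])=\cl(1)$ and $\cl([\varphi][\psi])=\cl([\varphi\land\psi])$. If $T\vdash\varphi\to\psi$, then $[\varphi]\in\cl([\psi])$.
\item $\cl([\varphi])^\bot=\cl([\lnot\varphi])$.
\item If $m[\varphi(t)]$ wins for all $t$, then $m[\exists x\varphi(x)]$ wins.
\item We have $\langle s\rangle\langle t\rangle\in\cl(\langle st\rangle)$, and $1\in\cl(\langle t\rangle)$ for closed $t$.
\item If $m\langle s\rangle[B_P(t,s)]$ wins for all $s$, then $m\,\underline P\langle t\rangle[A_P(t)]$ wins.
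\item $\langle t\rangle[B_S(t,s)]\in\cl(\langle s\rangle)$.
\item If $\K$ has (dec) and both $m\langle t\rangle[t=0]$ and $m\langle t\rangle[t\neq0]$ win, then $m\langle t\rangle$ wins.
\end{enumerate}
\end{lemma}

\begin{proof}
Before combining two strategies, we always make their inputs disjoint. In d) to g), we start from a winning position with $Z\neq\emptyset$. In a linear calculus, it therefore contains $\ans$. This gives (ii) for the new position and permits the rules that we use.
\begin{enumerate}[label=\alph*)]
\item Winning depends on $\Phi$ only through its consequences in $T$, and it does so monotonically.
\item The position $[\varphi][\lnot\varphi]$ wins by (stop), which gives $\supseteq$. For $\subseteq$, suppose that $m[\varphi]$ and $n[\lnot\varphi]$ win by $\sigma_0\theta_0$ and $\sigma_1\theta_1$. By excluded middle, the assumptions of $mn$ imply $\sigma_0\theta_0\lor\sigma_1\theta_1$, so (race) gives (i) for $mn$. Condition (ii) is inherited from the factors. As $n$ was arbitrary, $m\in\cl([\lnot\varphi])$.
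\item Take for $t$ a new variable. The free variables of the resulting $\sigma\theta$ are among $u$ and those of $m$, so we can eliminate the existential quantifier in $T$.
\item Replace each input that is sent to $st$ by $z_1z_2$, and send the new inputs $z_1,z_2$ to $s,t$. For the second claim, replace each input that is sent to $t$ by $t$ itself.
\item Take for $s$ a new variable $y$, and let $\sigma\theta$ witness the win. After renaming and identifying inputs, we may assume that $\theta$ sends $y$ to itself and all other inputs to terms of $m$. For a new input $x$, consider the strategy
\begin{equation*}
A_P(x)\land\forall y(B_P(x,y)\to\sigma)
\end{equation*}
and send $x$ to $t$. Since $y$ occurs neither in $m$ nor in $t$, the resulting formula follows from $A_P(t)$ and the assumptions of $m$.
\item Suppose that $m\langle s\rangle$ wins by $\sigma\theta$. We may assume that $\theta$ sends a new variable $y$ to $s$ and all other inputs to terms of $m$. Consider $A_S(x)\land\forall y(B_S(x,y)\to\sigma)$, where $x$ is new and sent to $t$. The assumption $B_S(t,s)$ implies $A_S(t)$, and it implies that every $y$ with $B_S(t,y)$ equals $s$. By extensionality, $m\langle t\rangle[B_S(t,s)]$ wins.
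\item Apply (test) to a new input that is sent to $t$.\qedhere
\end{enumerate}
\end{proof}

For plain $F$, let $F^\circ$ be its classical reading: erase the modalities and replace $\otimes$, $\Par$, $(\cdot)^\bot$, $1$, $\bot$ by $\land$, $\lor$, $\lnot$, $0=0$, $0\neq0$. Clearly, $(\varphi^\bullet)^\circ$ is equivalent to $\varphi$.

\begin{lemma}\label{lem:plain}
Every plain formula $F$ satisfies $\Sem F=\cl([F^\circ])$.
\end{lemma}

\begin{proof}
We use induction on $F$ and the parts of Lemma~\ref{lem:closure}. Equations are covered by definition, $1$ and $\otimes$ by a), and $\exists$ by a) and c). For $!F$, notice that $[F^\circ]$ lies in $\Sem F\cap J$, so $\Sem{!F}=\Sem F$. The dual cases follow by b).
\end{proof}

\begin{lemma}\label{lem:sound}
Every sequent that $\K$ proves is valid.
\end{lemma}

\begin{proof}
We check the axioms and rules that were added to linear logic. All of them are closed under substitution.
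\begin{itemize}
\item ($T$) and ($!_2$) follow from Lemma~\ref{lem:plain}, and ($\ell$) and ($\ell$-app) from Lemma~\ref{lem:closure}\,d).
\item ($\ell$-con) preserves validity because $\langle t\rangle\langle t\rangle=\langle t\rangle$.
\item ($\ell$-AC): For a term $s$, let $j:=[B_S(\alpha,s)]$. By Lemma~\ref{lem:plain}, $j$ lies in $\Sem{\forall a(\alpha a(sa)=0)}$. By Lemma~\ref{lem:closure}\,f), it lies in $\Sem{\ell(\alpha)\lto\ell(s)}\cap J$. Since $j=jj$, it belongs to the interpretation of the right side of the axiom. This holds for all $s$. By Lemma~\ref{lem:closure}\,c) and a), that fact contains $[\exists YB_S(\alpha,Y)]$, and hence $\cl([A_S(\alpha)])$, which interprets the left side.
\item (dec) is Lemma~\ref{lem:closure}\,g).
\item Weakening in the affine calculi: by (discard), we have $\Win M\subseteq\Win$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:token}
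We have $\underline\ans\in\Sem G^\bot$, and $\underline E\in\Sem E$ for every resource $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plain}, a position $m$ lies in $\Sem{\exists^\ell y\,\varphi(y)}^\bot$ if and only if $m\langle s\rangle[\varphi(s)]$ wins for all terms $s$. The first claim now follows from (answer), applied to an input that is sent to $s$. For the second claim, we use induction on $E$.
\begin{itemize}
\item $E\equiv P$: Lemma~\ref{lem:closure}\,e) states that $\underline P\langle t\rangle[A_P(t)]\in\Sem{\exists^\ell yB_P(t,y)}$ for all $t$. This means $\underline P\in\Sem P$.
\item $1$, $\otimes$, $\with$: By (manage), we have $\underline1\in\cl(1)$, $\underline{E\otimes F}\in\cl(\underline E\,\underline F)$, and $\underline{E_0\with E_1}\in\cl(\underline{E_i})$ for both $i$.
\item $\oplus$: If $m\in\Sem{E_0\oplus E_1}^\bot$, then $m\underline{E_0}$ and $m\underline{E_1}$ win. So $m\,\underline{E_0\oplus E_1}$ wins by (both).
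\item $!$: By (manage), we have $\underline{!E}\in\cl(\underline E)\cap J$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a base theory and $\K$ one of $\Lin(T)$, $\Lin^d(T)$, $\Aff(T)$, and $\Aff^d(T)$. Let $E$ be a resource and $Q$ a problem, where all types are arbitrary. Then the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\K$ proves $\vdash E\lto Q$.
\item $T$ proves $C(u)\to\sigma(u)$ for some strategy $\sigma(z)$ of $\K$ for $E,\ans$ that has no input other than $z$.
\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
\begin{itemize}
\item ``a) $\Rightarrow$ b)'': Lemmas~\ref{lem:sound} and~\ref{lem:token} give $\underline E\in\Sem Q$, and therefore $\underline E\langle u\rangle[C(u)]\in\Sem G$. Since $\underline\ans\in\Sem G^\bot$, the position $(\{C(u)\},\{u\},\{E,\ans\})$ wins. All inputs of the winning strategy are sent to $u$, so we may identify them.
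\item ``b) $\Rightarrow$ a)'': Lemma~\ref{lem:derive} gives $\ell(z),\sigma(z),E\vdash G$. We substitute $u$ for $z$, cut with $C(u)\vdash\sigma(u)$, and introduce $\lto$ and $\forall$ on the right.\qedhere
\end{itemize}
\end{proof}

\section{Computing with Strategies}

We now turn strategies into Weihrauch reductions. In this section, all problems other than $S$ are on Baire space.

\subsection*{Programs and reductions}

As in \cite{Uftring}, computable functionals are given by associates. A \emph{program} is a closed term $e$ of type $1$. For a nonempty tuple $\tup z$ of type $1$ with join $z$, we write $e\cdot\tup z=x$ for
\begin{equation*}
\forall a\exists b\bigl(e(\hat a*\overline zb)=xa+1\land\forall b'<b\;e(\hat a*\overline zb')=0\bigr).
\end{equation*}
Here $\hat a$ is the sequence with the single entry $a$, and $\overline zb$ is the initial segment of $z$ of length $b$. Over $T_0$, programs and indices of Turing functionals can be translated into each other. We need the following standard facts.

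\begin{lemma}\label{lem:programs}
Let the variables of $t$ be among $\tup z$. In each case, $T$ proves the displayed property.
\begin{enumerate}[label=\alph*)]
\item For $t$ of type $1$, there is a program $e$ with $e\cdot\tup z=t$.
\item For $t$ of type $0(0)(0)$, there is a program $d$ with $B_S(t,Y)\to d\cdot\tup z=Y$.
\item For programs $d,e$, there is a program $c$ with
\[d\cdot\tup z=Y\land e\cdot(\tup z,Y,\tup y)=x\to c\cdot(\tup z,\tup y)=x.\]
\item For $t$ of type $0$ and programs $e_0,e_1$, there is a program $c$ with
\[(t=0\land e_0\cdot(\tup z,\tup y)=x)\lor(t\neq0\land e_1\cdot(\tup z,\tup y)=x)\to c\cdot(\tup z,\tup y)=x.\]
\item For every program $e$, there are terms $r(\tup z)$ and $s(\tup z,Y)$ with
\[e\cdot\tup z=x\to A_S(r)\land\forall Y(B_S(r,Y)\to s=x).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the terms of $\EPA$, part a) follows from \cite[Lemmas~3.7 and~3.10\,c)]{Uftring}. For those of $\EPRA$, we normalize $ta$. The normal form is built from $0$, the successor, the recursor of type $0$, number variables, and $\tup z$, with abstraction over numbers only. So it defines a function that is primitive recursive in $\tup z$, and the usual oracle program for it is verified by $\Sigma^0_1$-induction.

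For b) and d), we evaluate $t$ by a), and then search for the least zero or branch. For c), we run $e$ on as much of $Y$ as $d$ has produced so far. By $\Sigma^0_1$-collection, every finite part of $Y$ is eventually produced. For e), let $rab=0$ express $e(\hat a*\overline zb)\neq0$, and let $sa$ be the predecessor of $e(\hat a*\overline z(Ya))$.
\end{proof}

\begin{definition}[Provable reductions]
For a word $w$ of $n$ problems and a tuple of $n+1$ programs, we define recursively
\begin{align*}
R^{e}_{\varepsilon}(\tup z)&:\equiv\exists v(e\cdot\tup z=v\land D(u,v)),\\
R^{e,\tup e}_{Pw}(\tup z)&:\equiv\exists x\bigl(e\cdot\tup z=x\land A_P(x)\land\forall y(B_P(x,y)\to R^{\tup e}_w(\tup z,y))\bigr),
\end{align*}
where $\varepsilon$ is the empty word. We write $Q\leW w$ if $T\vdash C(u)\to R^{\tup e}_w(u)$ for some $\tup e$. The word $P_1\dots P_n$ stands for $P_n\star\dots\star P_1$, and $P^{[n]}$ is the word of $n$ letters $P$.
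\end{definition}

This is the formalization of reductions to compositions from \cite{Kuyper}. For one letter, it is that of \cite[Theorem~5.10]{Uftring}. For the empty word, it says that $Q$ is provably computable.

The problem $I$ has $0=0$ as both of its predicates. With $x^+:=\lambda a.x(a+1)$, the problem $P_0\sqcup P_1$ has the instance predicate
\[(x0=0\to A_{P_0}(x^+))\land(x0\neq0\to A_{P_1}(x^+)),\]
and its solution predicate is formed in the same way from $B_{P_0}(x^+,y)$ and $B_{P_1}(x^+,y)$.

\begin{definition}[Sequential strategies]
A \emph{sequential strategy} is a formula built by (answer), (call), (search), and (test), without regard to multisets. Its \emph{traces} are the words of problems called on the paths from the root to an answer. Searches are not recorded. We say that $\sigma(z)$ \emph{solves} $Q$ if it has no input other than $z$ and $T\vdash C(u)\to\sigma(u)$.
\end{definition}

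\begin{lemma}\label{lem:collapse}\mbox{}
\begin{enumerate}[label=\alph*)]
\item If $Q\leW w$, then a sequential strategy without tests and with trace $w$ solves $Q$.
\item If $Q$ is solved by a sequential strategy all of whose traces are $w$, then $Q\leW w$.
\item If instead each trace is one of the letters $P_0$ and $P_1$, then $Q\leW P_0\sqcup P_1$.
\item If instead each trace is $P^{[k]}$ for some $k\leq n$, then $Q\leW(P\sqcup I)^{[n]}$.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}[label=\alph*)]
\item By Lemma~\ref{lem:programs}\,e), a formula $\exists x(e\cdot\tup z=x\land\varphi(x))$ implies $A_S(r)\land\forall Y(B_S(r,Y)\to\varphi(s))$. We apply this to each program in $R^{\tup e}_w$.
\item We show by induction that such a strategy with inputs among $\tup z$ implies some $R^{\tup e}_w(\tup z)$. For (answer) and (call), we use Lemma~\ref{lem:programs}\,a). For (search), the solution $Y$ of the search exists, and the induction hypothesis gives $R^{\tup e}_w(\tup z,Y)$. By Lemma~\ref{lem:programs}\,b) and c), each program in $\tup e$ can be replaced by one that recomputes $Y$ from $\tup z$. For (test), we merge the two tuples of programs entry by entry, using Lemma~\ref{lem:programs}\,d).
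\item We replace a call of $P_i$ at $t$ by the equivalent call of $P_0\sqcup P_1$ at $\hat\imath*t$, and apply b).
\item We replace the calls as in c). Before an answer that is reached after $k$ calls, we insert $n-k$ calls of $P\sqcup I$ at $\lambda a.1$ and ignore their results. Then b) applies.\qedhere
\end{enumerate}
\end{proof}

\subsection*{Counting the calls}

\begin{definition}[Uses]
For a resource $E$ without $\oplus$, we define a nonempty set $U(E)$ of finite multisets of problems:
\begin{gather*}
U(P):=\{\{P\}\},\qquad U(1):=\{\emptyset\},\\
U(E\otimes F):=U(E)+U(F),\qquad U(E\with F):=U(E)\cup U(F).
\end{gather*}
Here $+$ is the elementwise sum. The set $U(!E)$ consists of all finite sums of members of $U(E)$, including the empty sum. For a multiset $\Lambda$ of such resources, $U(\Lambda)$ is the sum of the sets $U(E)$ for $E$ in $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:sequential}
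Let $\Lambda$ be a multiset of resources without $\oplus$. If $\K$ is affine, assume that $T\vdash\sol(P)$ for all problems $P$ occurring in $\Lambda$. Then every strategy for $\Lambda,\ans$ implies, in $T$, a sequential strategy with the following properties:
\begin{itemize}
\item It has no new inputs, and it has tests only if $\K$ has (dec).
\item If $\K$ is linear, each trace enumerates a member of $U(\Lambda)$.
\item If $\K$ is affine, each trace enumerates a submultiset of a member of $U(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Notice that (manage) can only enlarge $U$. We first claim that every strategy for $\Lambda$ alone is refutable in $T$, and that in the linear case its existence implies $\emptyset\in U(\Lambda)$. In the linear case, this follows by induction from Remark~\ref{rem:strategy}. In the affine case, we also use that a call or search with a refutable continuation is refutable, by $\sol(P)$ or $\sol(S)$. The same holds for a test with two refutable branches.

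We now use induction on the strategy for $\Lambda,\ans$. The rule (answer) gives the empty trace. The rules (call), (search), and (test) are monotone with respect to implication, and (call) prefixes $P$ to all traces. In (race), exactly one side has $\ans$. The other disjunct is refutable and can be dropped, and the claim shows that the traces remain as required. If (discard) adds $\ans$, then the strategy is refutable and implies $D(u,\lambda a.0)$. In the remaining cases, we keep the sequential strategy.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $T$ be a base theory and $E$ a resource without $\oplus$. Then the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\Lin(T)$ proves $\vdash E\lto Q$.
\item $Q\leW w$ holds for a word $w$ that enumerates a member of $U(E)$.
\end{enumerate}
In particular, $\Lin(T)$ proves
\begin{itemize}
\item $P\lto Q$ if and only if $Q\leW P$,
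\item $P_1\otimes\dots\otimes P_n\lto Q$ if and only if $Q\leW P_{\pi(1)}\dots P_{\pi(n)}$ for some permutation $\pi$,
\item $!P\lto Q$ if and only if $Q\leW P^{[n]}$ for some $n\geq0$.
\end{itemize}
\end{theorem}

\begin{proof}\mbox{}
\begin{itemize}
\item ``a) $\Rightarrow$ b)'': By Theorem~\ref{thm:main} and Lemma~\ref{lem:sequential}, a sequential strategy without tests solves $Q$. It has only one trace, which enumerates a member of $U(E)$. We apply Lemma~\ref{lem:collapse}\,b).
\item ``b) $\Rightarrow$ a)'': Lemma~\ref{lem:collapse}\,a) gives a strategy for the multiset consisting of the letters of $w$ and $\ans$. By induction on $E$, the rule (manage) can replace any member of $U(E)$ inside a multiset by $E$. So we have a strategy for $E,\ans$, and Theorem~\ref{thm:main} applies.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
Baire space is needed only for Lemma~\ref{lem:collapse}. In arbitrary types, the same proof shows that a) holds if and only if $Q$ is solved by a straight-line program of terms, searches, and calls whose trace enumerates a member of $U(E)$.
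\end{remark}

We write $P^{\otimes n}$ for the tensor product of $n$ copies of $P$.

\begin{theorem}\label{thm:decision}
For every base theory $T$, the calculus $\Lin^d(T)$ proves
\begin{enumerate}[label=\alph*)]
\item $P^{\otimes n}\lto Q$ if and only if $Q\leW P^{[n]}$,
\item $P_0\with P_1\lto Q$ if and only if $Q\leW P_0\sqcup P_1$,
\item $!P\lto Q$ if and only if $Q\leW(P\sqcup I)^{[n]}$ for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
From left to right, we use Theorem~\ref{thm:main}, Lemma~\ref{lem:sequential}, and parts b), c), and d) of Lemma~\ref{lem:collapse}, respectively. In c), a bound $n$ exists because a strategy has only finitely many traces.

From right to left, a) follows from Theorem~\ref{thm:linear}. Consider the strategy that tests $z0=0$, calls $P_0$ or $P_1$ at $z^+$ accordingly, and answers with the result. By Theorem~\ref{thm:main}, it yields $P_0\with P_1\vdash P_0\sqcup P_1$. A cut with a) gives b). Since $\vdash I$ is derivable, we obtain $!P\vdash P\with I$, and hence $!P\vdash(P\sqcup I)^{\otimes n}$. Another cut with a) gives c).
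\end{proof}

\subsection*{The effect of weakening}

For a program $d$, the following formula says that $d$ produces an instance without a solution:
\begin{equation*}
N^d(\tup z):\equiv\exists x(d\cdot\tup z=x\land A_P(x)\land\lnot\exists yB_P(x,y)).
\end{equation*}

\begin{theorem}\label{thm:affine}
Let $T$ be a base theory.
\begin{enumerate}[label=\alph*)]
\item $\Aff(T)$ proves $P\lto Q$ if and only if $Q\leW P$ holds or there are programs $d,e$ with $T\vdash C(u)\to R^e_\varepsilon(u)\lor N^d(u)$.
\item If $T\vdash\sol(P)$, then $\Aff(T)$ proves $P^{\otimes n}\lto Q$ if and only if $Q\leW P^{[k]}$ for some $k\leq n$.
\item If $T\vdash\sol(P)$, then $\Aff^d(T)$ proves $P^{\otimes n}\lto Q$ if and only if $Q\leW(P\sqcup I)^{[n]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a), notice that the construction of a strategy for $P,\ans$ involves only submultisets of $P,\ans$. We show by induction that a strategy with inputs among $\tup z$
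\begin{itemize}
\item for the empty multiset is refutable,
\item for $\ans$ implies some $R^e_\varepsilon(\tup z)$,
\item for $P$ implies some $N^d(\tup z)$,
\item for $P,\ans$ implies some $R^{\tup e}_P(\tup z)$ or implies some $R^e_\varepsilon(\tup z)\lor N^d(\tup z)$.
\end{itemize}
The rules (stop) and (answer) give the first two items. The rule (call) leads from the first item to the third, and from the second to the first alternative of the fourth. The rule (search) preserves each form, as in the proof of Lemma~\ref{lem:collapse}\,b). A race either has a refutable side or combines the second and third items to the second alternative. The rule (discard) is immediate. Theorem~\ref{thm:main} now gives one direction.

Conversely, the case $Q\leW P$ is covered by Theorem~\ref{thm:linear}. By Lemma~\ref{lem:programs}\,e), the formula $R^e_\varepsilon$ implies a strategy that searches and answers, while $N^d$ implies one that searches, calls $P$, and stops. We join them by (race) and apply Theorem~\ref{thm:main}.

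In b) and c), the directions from left to right follow from Theorem~\ref{thm:main} and Lemmas~\ref{lem:sequential} and~\ref{lem:collapse}. For the converses, we use Theorem~\ref{thm:linear} with weakening, and in c) the derivable sequents $P\vdash P\with I$ and $P\with I\vdash P\sqcup I$.
\end{proof}

\begin{remark}
The formula $N^d$ cannot be omitted from a). Let $H$ be primitive recursive with $\forall aH(a)$ true but unprovable in $\RCA_0$. Let $P$ and $Q$ accept all instances and have the solution predicates $H(x0)$ and $\forall aH(a)$. By \cite[Section~6.1]{Uftring}, $\RCA_0$ verifies no reduction of $Q$ to any $P^{[n]}$. Still, $\Aff(T_0)$ proves $P\lto Q$: let $e$ output anything, and let $d$ search for a counterexample to $H$.
\end{remark}

\section{A Correction of Kuyper's Intuitionistic Characterization}

Let $\EL_0$ be the two-sorted intuitionistic system of \cite{Kuyper}, which has no disjunction, and let $\EL_0^\lor$ be the version with disjunction and its usual rules. Besides $\QFAC$, the axioms are those for equality, successor, primitive recursive functions, $\lambda$-conversion, recursion, and quantifier-free induction. Adding classical logic gives $\RCA_0$. Markov's principle $\MP$ is $\lnot\lnot\exists b\,\chi\to\exists b\,\chi$ for quantifier-free $\chi$.

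We regard this language as part of that of $T_0$. We write $\varphi^N$ for the G\"odel--Gentzen translation, which is intuitionistically equivalent to Kuroda's translation. For a problem $P$, let
\begin{equation*}
P':\equiv\forall x(A_P^N(x)\to\exists yB_P^N(x,y)).
\end{equation*}

\begin{theorem}\label{thm:intuitionistic}
Let $P$ and $Q$ be problems on Baire space given by second-order formulas, and let $\Gamma$ be a set of second-order sentences. Put $T:=\RCA_0+\Gamma+\sol(P)$.
\begin{enumerate}[label=\alph*)]
\item $\EL_0+\MP+\Gamma^N$ proves $P'\to Q'$ if and only if $Q\leW P^{[n]}$ for some $n$.
\item $\EL_0^\lor+\MP+\Gamma^N$ proves $P'\to Q'$ if and only if $Q\leW(P\sqcup I)^{[n]}$ for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By conservativity, we may pass between $T$ and the base theory $T_0+\Gamma+\sol(P)$. We treat both parts together and begin with the direction from left to right.

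\emph{The algebra.} Call a set $X$ of formulas of the base theory \emph{closed} if it satisfies the following conditions, the last one only for part b):
\begin{enumerate}[label=(\roman*)]
\item $X$ contains $0\neq0$. If $\psi\in X$ and $T\vdash\varphi\to\psi$, then $\varphi\in X$.
\item Let $O$ be $P$ or $S$. If $T\vdash\varphi\to A_O(t)$ and $\varphi\land B_O(t,s)\in X$ for all terms $s$, then $\varphi\in X$.
\item If $\varphi\land t=0$ and $\varphi\land t\neq0$ lie in $X$, then $\varphi\in X$.
\end{enumerate}
Closed sets are stable under intersections. If $X$ and $Y$ are closed, then so is
\[X\Rightarrow Y:=\{\varphi:\varphi\land\psi\in Y\text{ for all }\psi\in X\},\]
since the premises of (i) to (iii) are preserved by conjunction with $\psi$. By (i), a closed set $Z$ is contained in $X\Rightarrow Y$ if and only if $Z\cap X\subseteq Y$. So the closed sets form a complete Heyting algebra.

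The set $\Prv\psi:=\{\varphi:T\vdash\varphi\to\psi\}$ is closed. To see (ii), take a new variable for $s$ and use $\sol(P)$ or $\sol(S)$. The least closed set is $\Prv{0\neq0}$.

\emph{The model.} We interpret intuitionistic formulas in this algebra by $\Sem{s=t}:=\Prv{s=t}$, with quantifiers ranging over all terms of the respective type. This is sound for intuitionistic logic.

We claim that $\Sem\psi=\Prv\psi$ whenever $\psi$ is built from quantifier-free formulas by $\land$, $\to$, and $\forall$. The case of $\land$ is clear. For $\to$, use $\psi\in\Prv\psi$, and for $\forall$, instantiate with a new variable. In part b), we also have to consider quantifier-free disjunctions $\chi_0\lor\chi_1$. Choose $t$ with $T\vdash\chi_0\leftrightarrow t=0$. Then (iii) shows that $\Prv{\chi_0\lor\chi_1}$ is the join of $\Prv{\chi_0}$ and $\Prv{\chi_1}$.

The claim gives $\Sem{\psi^N}=\Prv\psi$ for all $\psi$. It also validates $\Gamma^N$ and all axioms except $\QFAC$ and $\MP$. Next, (ii) shows that $\Prv{A_O(t)}$ is contained in the join of the sets $\Prv{B_O(t,s)}$. For $O=P$, this is the validity of $P'$. For $\QFAC$, choose $t$ with $T\vdash tab=0\leftrightarrow\chi(a,b)$. Then
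\begin{equation*}
\Sem{\forall a\exists b\,\chi}\subseteq\Sem{\forall a\lnot\forall b\lnot\chi}=\Prv{A_S(t)}\subseteq\bigvee_s\Prv{B_S(t,s)}\subseteq\Sem{\exists Y\forall a\,\chi(a,Ya)}.
\end{equation*}
For $\MP$, the premise is equivalent to $\lnot\forall b\lnot\chi$. We argue in the same way with a dummy variable $a$ and the witnesses $s0$.

\emph{The extraction.} Let $X$ be the set of all $\varphi$ that provably imply a sequential strategy that calls only $P$ and, in part a), has no tests. For the moment, we allow $u$ to occur in the terms of the strategy. By (answer), $X$ contains every $\Prv{D(u,t)}$. It satisfies (ii) by (call) and (search), where we take a new variable for $s$. In part b), it satisfies (iii) by (test). So $X$ is closed.

If $P'\to Q'$ is provable, then $Q'$ is valid, and
\begin{equation*}
C(u)\in\Sem{C^N(u)}\subseteq\Sem{\exists vD^N(u,v)}\subseteq X.
\end{equation*}
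In the terms of the resulting strategy, we replace $u$ by $z$ and all other inputs by closed terms. This gives a sequential strategy that solves $Q$. We conclude by Lemma~\ref{lem:collapse}\,b) in part a), and by Lemma~\ref{lem:collapse}\,d) in part b).

\emph{The converse.} We reason in the respective intuitionistic system and assume $P'$. The negative translations of all second-order theorems of $T$ are available. Indeed, that of $\sol(P)$ follows from $P'$, that of $\QFAC$ follows from $\MP$ and $\QFAC$, and equations are stable by quantifier-free induction.

For every program $e$ and formula $\varphi$, we have
\begin{equation}\tag{$*$}
\bigl(\exists x(e\cdot\tup z=x\land\varphi(x))\bigr)^N\to\exists x\,\varphi^N(x).
\end{equation}
To see this, let the equation $\chi(a,b)$ say that $b$ is least with $e(\hat a*\overline zb)\neq0$, and let $s$ be the term from Lemma~\ref{lem:programs}\,e). Classically, the premise implies $\forall a\exists b\,\chi$ and $\forall Y(\forall a\,\chi(a,Ya)\to\varphi(s))$. After negative translation, $\MP$ and $\QFAC$ provide such a $Y$, and we obtain $\varphi^N(s)$.

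Let $O$ be $P$ in part a) and $P\sqcup I$ in part b). We have $O'$, in the latter case by the distinction $x0=0\lor x0\neq0$. Now assume $C^N(u)$. The reduction gives $(R^{\tup e}_w(u))^N$ for $w=O^{[n]}$. We apply ($*$) and $O'$ alternately, $n$ times each. A final application of ($*$) yields $\exists vD^N(u,v)$.
\end{proof}

\begin{remark}
For empty $\Gamma$, part a) is Kuyper's amended statement, which is recorded as \cite[Theorem~6.3]{Uftring} without a proof. Part b) provides the repair that is left open in \cite[Section~6.2]{Uftring}. The counterexamples in Sections~6.1 and~6.2 of that article show that neither the axiom $\sol(P)$ nor, in part b), the summand $I$ can be dropped. By Theorems~\ref{thm:linear} and~\ref{thm:decision}, the two intuitionistic systems prove $P'\to Q'$ exactly if $!P\lto Q$ is derivable in $\Lin$ and $\Lin^d$, respectively, over $T_0+\Gamma+\sol(P)$.
\end{remark}

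\end{document}
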